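\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\e}{{\bf e}}
\newcommand{\Lat}{{\mathcal L}}
\newcommand{\Fu}{{\mathcal F}}
\newcommand{\GR}{\Gamma_{\bf R}}
\newcommand{\GC}{\Gamma_{\bf C}}
\newcommand{\Ad}{{\rm Ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The period of the Duke-Imamo{\=g}lu-Ikeda lift]{A short proof of the period formula for the Duke-Imamo{\=g}lu-Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 11F46, 11F66}

\begin{abstract}
Let $I_n(h)$ be the Duke-Imamo{\=g}lu-Ikeda lift, of even degree $n$, of a Hecke eigenform $h$ of half-integral weight. Ikeda conjectured, and Katsurada and Kawamura proved, a formula for $\langle I_n(h),I_n(h)\rangle/\langle h,h\rangle$ as a product of $L$-values. We give a short proof of this formula, including the exact power of $2$. The Euler factors come from Parseval's identity for the local Siegel series, and they are assembled by a sieve to fundamental discriminants. This argument covers every $n\ge4$; the remaining case $n=2$ is the classical theorem of Kohnen and Skoruppa.
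\end{abstract}

\maketitle

\section{Introduction}

When a Hecke eigenform is lifted to a larger group, one expects the period (the Petersson norm) of the lift to be governed by the period of the original form and by special values of its $L$-functions. Formulas of this kind were found by Zagier \cite{Za} for the Doi-Naganuma lift, by Kohnen and Skoruppa \cite{K-S} for the Saito-Kurokawa lift, and by Murase and Sugano \cite{M-S} for the Kudla lift.

This paper concerns the lift $I_n(h)$, of even degree $n$ and even weight $k$, which Ikeda \cite{Ik1} attached to a Hecke eigenform $h$ of weight $k-n/2+1/2$. Write $f$ for the Shimura correspondent of $h$. Ikeda \cite{Ik2} conjectured that $\langle I_n(h),I_n(h)\rangle/\langle h,h\rangle$ is an explicit elementary multiple of
$$L(k,f)\,\zeta(n)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad)\,\zeta(2i).$$

The conjecture was proved by Katsurada and Kawamura \cite{K-K}. They pass from $I_n(h)$ to a Siegel modular form of half-integral weight and degree $n-1$, and determine its Rankin-Selberg series completely. This takes a long computation with formal power series attached to $p$-adic quadratic forms, and it rests on the companion papers \cite{K-K1}, \cite{K-K2} and \cite{K-K3}. Katsurada and Kim \cite{K-Kim} later computed the Rankin-Selberg series of $I_n(h)$ itself by a similar method. It involves a convolution of $h$, $h$ and a Cohen Eisenstein series, so the period of $h$ cannot be read off from it directly. For unitary groups over totally real fields, Higashitani \cite{Hi} has recently obtained an analogous period formula, computing the Euler factors by means of local densities and Koecher-Maa{\ss} integrals.

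Our aim is to prove the theorem of Katsurada and Kawamura (Theorem \ref{main}) without computing any of these series. Put $F=I_n(h)$. In Section 3 we insert a congruence weight $\phi(T)$ into the Rankin-Selberg series of $F$. Since $F$ is a Hecke eigenform, this multiplies the residue by the integral of $\phi$ against a product of $p$-adic probability measures. Their densities are proportional to the squared absolute values of the local Siegel series, and Parseval's identity gives the normalizing constants. In Section 4 we choose a weight $\omega$ which discards every $T$ of non-fundamental discriminant and cancels the local densities in Siegel's mass formula. With this weight the residue becomes that of the Rankin-Selberg series of $h$. In Section 5 we integrate $\omega$ and prove two estimates, which are needed because $\omega$ involves all primes. In Section 6 we compare the two expressions for the residue. Neither an explicit formula for the Siegel series of a general matrix nor a classification of $2$-adic lattices is needed.

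The sieve converges for $n\ge4$. For $n=2$ we rely on Kohnen and Skoruppa \cite{K-S}, whose theorem the conjecture generalizes, and we check the constant in Section 6. The other results that we quote are Ikeda's lifting theorem, the basic properties \eqref{kit} and \eqref{zero} of the Siegel series, Deligne's bound, and classical facts on Eisenstein series, spherical representations, the Shimura correspondence and quadratic forms. No result of \cite{K-K} or of its companion papers is used.

Several of the ideas are borrowed. The combination of the Rankin-Selberg method with the mass formula is also the starting point of \cite{K-K} and \cite{K-Kim}, and the summation over genera by means of the Hasse invariant follows Ibukiyama and Saito \cite{I-S}. The description of the Siegel series through the degenerate principal series is standard, and is basic to \cite{I-Y}. Our use of Parseval's identity imitates the computation of norms in the Kirillov model of $GL_2$. The passage from finitely many to all primes by a uniform tail estimate is the method of Davenport and Heilbronn \cite{D-H}, applied to residues as by Datskovsky and Wright \cite{D-W}.

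\medskip
\noindent
{\bf Notation.}
We write $S_n(R)$ for the symmetric matrices of degree $n$ over a ring $R$, and $T[g]={}^tgTg$. Let $\Lat_n$ be the lattice of half-integral symmetric matrices, and put $\Lat_{n,p}=\Lat_n\otimes\Z_p$. A sum $\sum_{[T]}$ runs over the $GL_n(\Z)$-classes of positive definite $T\in\Lat_n$, and $e(T)$ is the order of the stabilizer of $T$ in $GL_n(\Z)$. The Haar measures on $\Z_p$ and $\Lat_{n,p}$ have total mass $1$. The symbols $\nu_p$ and $|\ |_p$ denote the usual valuation and absolute value of $\Q_p$, and $\Z_p^{*2}$ is the group of squares of units. Put $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $\e_p$ be the character of $\Q_p$ which agrees with $\e$ on $\Z[1/p]$. A subscript $p$ on $\zeta$ or $L$ indicates the Euler factor at $p$.

Let $n$ be even. We denote by $\Fu$ the set of fundamental discriminants $d$ with $(-1)^{n/2}d>0$, where $1$ counts as fundamental. Its local analogues are
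$$\Fu_p=\{d\in\Z_p\mid\nu_p(d)\le1\}\quad(p\ne2),\qquad \Fu_2=(1+4\Z_2)\cup(8+16\Z_2)\cup(12+16\Z_2).$$
Put $D_T=(-1)^{n/2}\det(2T)$. For positive definite $T\in\Lat_n$ we write $D_T={\mathfrak d}_T{\mathfrak f}_T^2$ with ${\mathfrak d}_T\in\Fu$ and ${\mathfrak f}_T\in\Z_{>0}$. For non-degenerate $T\in\Lat_{n,p}$ we define ${\mathfrak e}_p(T)\ge0$ by $D_T\in p^{2{\mathfrak e}_p(T)}\Fu_p$, so that ${\mathfrak e}_p(T)=\nu_p({\mathfrak f}_T)$ in the global case. Finally, $\chi_p(a)$ is $1$, $-1$ or $0$ when the extension $\Q_p(\sqrt a)/\Q_p$ is trivial, unramified quadratic or ramified, respectively. Implied constants depend at most on $n$ and $h$.

\section{The Duke-Imamo{\=g}lu-Ikeda lift and its period}

Let $\varGamma^{(m)}=Sp_m(\Z)$ act on the Siegel upper half-space ${\bf H}_m$. For $Z=(x_{ij})+\sqrt{-1}\,Y$ with $Y=(y_{ij})$, put $d^*Z=(\det Y)^{-m-1}\prod_{i\le j}dx_{ij}\,dy_{ij}$. The Petersson product of cusp forms of weight $l$ for a congruence subgroup $\varGamma$ is normalized by
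$$\langle G_1,G_2\rangle=[\varGamma^{(m)}:\{\pm1\}\varGamma]^{-1}\int_{\varGamma\backslash{\bf H}_m}G_1(Z)\overline{G_2(Z)}(\det Y)^l\,d^*Z.$$

Fix positive even integers $n$ and $k$, and put $\kappa=k-n/2$. Let $h=\sum c_h(m)\e(mz)$ be a cuspidal Hecke eigenform of weight $\kappa+1/2$ in Kohnen's plus space for $\varGamma_0(4)$. Let $f=\sum c_f(m)\e(mz)$ be the corresponding primitive form of weight $2\kappa$ for $SL_2(\Z)$, and write $c_f(p)=p^{\kappa-1/2}(\alpha_p+\alpha_p^{-1})$. By Deligne \cite{De} we have $|\alpha_p|=1$. The functions $L(s,f)$ and $L(s,f,\Ad)$ have the Euler factors
\begin{align*}
L_p(s,f)&=\{(1-\alpha_pp^{\kappa-1/2-s})(1-\alpha_p^{-1}p^{\kappa-1/2-s})\}^{-1},\\
L_p(s,f,\Ad)&=\{(1-\alpha_p^2p^{-s})(1-p^{-s})(1-\alpha_p^{-2}p^{-s})\}^{-1}.
\end{align*}

For $x\in S_n(\Q_p)/S_n(\Z_p)$ define $\ell(x)$ by $p^{\ell(x)}=[x\Z_p^n+\Z_p^n:\Z_p^n]$. For $T\in\Lat_{n,p}$ put
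$$B_p(T,X)=\sum_{i\ge0}\beta_i(T)X^i,\qquad \beta_i(T)=p^{-i(n+1)/2}\sum_{\ell(x)=i}\e_p(\tr Tx).$$
This is the local Siegel series $b_p(T,s)$ in the variable $X=p^{(n+1)/2-s}$. For non-degenerate $T$ one defines $\widetilde F_p(T,X)$ by
\begin{equation}\label{kit}
B_p(T,X)=\frac{\gamma_p(X)}{1-\chi_p(D_T)p^{-1/2}X}\,X^{{\mathfrak e}_p(T)}\widetilde F_p(T,X),
\end{equation}
where
$$\gamma_p(X)=(1-p^{-(n+1)/2}X)\prod_{i=1}^{n/2}(1-p^{1-2i}X^2).$$
Then $X^{{\mathfrak e}_p(T)}\widetilde F_p(T,X)$ is a polynomial with constant term $1$ (Kitaoka \cite{Ki}), and $\widetilde F_p(T,X^{-1})=\widetilde F_p(T,X)$ (Katsurada \cite{Kat}). The polynomial is therefore monic of degree $2{\mathfrak e}_p(T)$. In particular $\widetilde F_p(T,X)=1$ if $D_T\in\Fu_p$. We also need the Siegel series of the zero matrix, which is given by the Gindikin-Karpelevich formula (cf. \cite{Ki}):
\begin{equation}\label{zero}
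\sum_{x\in S_n(\Q_p)/S_n(\Z_p)}(p^{-n-1}t)^{\ell(x)}=\frac{1-p^{-n-1}t}{1-p^{-1}t}\prod_{i=1}^{n/2}\frac{1-p^{-n-2i}t^2}{1-p^{-2i-1}t^2}\qquad(|t|<p).
\end{equation}

The lift $F=I_n(h)$ is the Fourier series $\sum c_F(T)\e(\tr TZ)$, taken over the positive definite $T\in\Lat_n$, with
$$c_F(T)=c_h(|{\mathfrak d}_T|)\,{\mathfrak f}_T^{\kappa-1/2}\prod_p\widetilde F_p(T,\alpha_p).$$

\begin{thm}[Ikeda \cite{Ik1}]\label{ikeda}
The series $F$ is a cuspidal Hecke eigenform of weight $k$ for $\varGamma^{(n)}$, with standard $L$-function $\zeta(s)\prod_{i=1}^nL(s+k-i,f)$.
\end{thm}

Put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and $\GC(s)=\GR(s)\GR(s+1)=2(2\pi)^{-s}\Gamma(s)$, and set
\begin{gather*}
\xi(s)=\GR(s)\zeta(s),\qquad\widetilde\xi(s)=\GC(s)\zeta(s),\qquad\Lambda(s,f)=\GC(s)L(s,f),\\
\widetilde\Lambda(s,f,\Ad)=\GC(s)\GC(s+2\kappa-1)L(s,f,\Ad).
\end{gather*}
The result to be proved is the following.

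\begin{thm}[Katsurada-Kawamura \cite{K-K}]\label{main}
For all positive even $n$ and $k$,
$$\frac{\langle I_n(h),I_n(h)\rangle}{\langle h,h\rangle}=2^{-(n-3)(k-n/2)-n+1}\,\Lambda(k,f)\,\widetilde\xi(n)\prod_{i=1}^{n/2-1}\widetilde\Lambda(2i+1,f,\Ad)\,\widetilde\xi(2i).$$
\end{thm}

\section{Rankin-Selberg series with congruence weights}

Let $\varGamma_\infty$ be the subgroup of $\varGamma^{(m)}$ of matrices with zero lower left block, and put
$$r_m=\frac{\prod_{j=2}^m\xi(j)}{2\prod_{j=1}^m\xi(2j)}.$$
We first recall the Rankin-Selberg method in the form that we need.

\begin{lem}\label{RS}
Let $G_1,G_2$ be cusp forms of weight $l$ for a congruence subgroup $\varGamma$ with $\varGamma_\infty\subset\varGamma\subset\varGamma^{(m)}$, and let $c_1,c_2$ be their Fourier coefficients. Then the series below converges absolutely for $s>0$, and
$$\lim_{s\to+0}s\sum_{[T]}\frac{c_1(T)\overline{c_2(T)}}{e(T)\det(2T)^{l+s}}=\frac{2^{ml-1}r_m}{\prod_{j=0}^{m-1}\GR(2l-j)}\langle G_1,G_2\rangle.$$
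\end{lem}

\begin{proof}
The Eisenstein series $E_\varGamma(Z,s)=\sum_{g\in\varGamma_\infty\backslash\varGamma}(\det{\rm Im}\,gZ)^{(m+1)/2+s}$ converges for $s>0$ and is meromorphic in $s$ (Langlands \cite{La}). For the full modular group it has a simple pole at $s=0$ with residue $r_m$, and $sE_{\varGamma^{(m)}}(Z,s)$ has moderate growth uniformly near $s=0$ (cf. Kalinin \cite{Kal}).

Since $0\le E_\varGamma\le E_{\varGamma^{(m)}}$ for $s>0$, the pole of $E_\varGamma$ is at most simple and its residue is bounded. The residue is harmonic, because the Laplace eigenvalue of $E_\varGamma$ vanishes at $s=0$. As $\varGamma\backslash{\bf H}_m$ is complete and of finite volume, the residue is constant. Summing over $\varGamma\backslash\varGamma^{(m)}$ shows that it equals $r_m/[\varGamma^{(m)}:\varGamma]$.

By the usual unfolding, $\int_{\varGamma\backslash{\bf H}_m}G_1\overline{G_2}\,(\det Y)^lE_\varGamma(Z,s)\,d^*Z$ is the series in the lemma multiplied by $2^{1-m(l+s)}\prod_{j=0}^{m-1}\GR(2l+2s-j)$. Absolute convergence follows from the case $G_1=G_2$, and taking residues gives the limit.
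\end{proof}

We apply this first to $h$. Put $U_j=\alpha_p^j+\alpha_p^{j-2}+\cdots+\alpha_p^{-j}$ and $U_{-1}=0$. For $d\in\Fu_p$ put
$$\psi_{p,j}(d)=U_j-\chi_p(d)p^{-1/2}U_{j-1},\qquad H_p(d)=\sum_{j\ge0}\psi_{p,j}(d)^2p^{-2j}.$$
The numbers $\psi_{p,j}(d)$ are real and of absolute value at most $2j+1$. Hence $1\le H_p(d)=1+O(p^{-2})$. For $d\in\Fu$ put $A(d)=|c_h(|d|)|^2|d|^{-\kappa-1/2}$.

\begin{prop}\label{resh}
We have $\sum_{d\in\Fu}A(d)|d|^{-s}\ll s^{-1}$ for $0<s\le1$, and
$$\lim_{s\to+0}s\sum_{d\in\Fu}A(d)|d|^{-s}\prod_pH_p(d)=C_h,\qquad\text{where}\quad C_h=\frac{2^{2\kappa+1}r_1}{\GR(2\kappa+1)}\langle h,h\rangle.$$
\end{prop}

\begin{proof}
The coefficients of $h$ are supported on the integers $|d|m^2$ with $d\in\Fu$, and the Shimura correspondence (cf. \cite{Ko}, \cite{K-Z}) gives
$$c_h(|d|m^2)=c_h(|d|)\,m^{\kappa-1/2}\prod_p\psi_{p,\nu_p(m)}(d).$$
Therefore
$$\sum_{N\ge1}\frac{|c_h(N)|^2}{N^{\kappa+1/2+s}}=\sum_{d\in\Fu}A(d)|d|^{-s}\prod_p\sum_{j\ge0}\psi_{p,j}(d)^2p^{-2j(1+s)}.$$
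By Lemma \ref{RS} for $\varGamma_0(4)$, the left side is asymptotic to $C_h/s$. The product over $p$ is at least $1$, and it tends to $\prod_pH_p(d)$ uniformly in $d$ as $s\to+0$. Both assertions follow.
\end{proof}

We turn to $F$. The characters $T\mapsto\e_p(\tr Tx)$, for $x\in S_n(\Q_p)/S_n(\Z_p)$, form an orthonormal basis of $L^2(\Lat_{n,p})$. Hence the functions $\beta_i$ are mutually orthogonal, and
\begin{equation}\label{pars}
\sum_{i\ge0}\|\beta_i\|^2t^i\quad\text{is the series \eqref{zero}.}
\end{equation}
Thus $B_p(T,\alpha_p)=\sum\beta_i(T)\alpha_p^i$, which converges at every non-degenerate $T$ by \eqref{kit}, also converges in $L^2(\Lat_{n,p})$. It is the Fourier transform of the square summable function
$$\Phi_p(x)=(p^{-(n+1)/2}\alpha_p)^{\ell(x)}.$$
Taking $t=1$ in \eqref{pars}, we obtain
\begin{equation}\label{norm}
N_p:=\int_{\Lat_{n,p}}|B_p(T,\alpha_p)|^2\,dT=\prod_{i=1}^{n/2}\frac{\zeta_p(2i-1)}{\zeta_p(n+2i)}.
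\end{equation}
We define a probability measure $\theta_p$ on $\Lat_{n,p}$ by
$$d\theta_p(T)=N_p^{-1}|B_p(T,\alpha_p)|^2\,dT.$$
For a $GL_n(\Z)$-invariant function $\phi$ on the positive definite elements of $\Lat_n$, put
$$R(s,\phi)=\sum_{[T]}\frac{\phi(T)\,|c_F(T)|^2}{e(T)\,|D_T|^{k+s}}.$$

\begin{prop}\label{resF}
Let $\phi=\prod_{p\le P}\phi_p$, where each $\phi_p$ is a locally constant $GL_n(\Z_p)$-invariant function on $\Lat_{n,p}$. Then
$$\lim_{s\to+0}sR(s,\phi)=C_F\prod_{p\le P}\int\phi_p\,d\theta_p,\qquad\text{where}\quad C_F=\frac{2^{nk-1}r_n}{\prod_{j=0}^{n-1}\GR(2k-j)}\langle F,F\rangle.$$
\end{prop}

\begin{proof}
Put $K_p=Sp_n(\Z_p)$, $J=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$ and ${\bf n}(x)=\left(\begin{smallmatrix}1_n&x\\0&1_n\end{smallmatrix}\right)$. Let $\Pi_p$ be the representation of $Sp_n(\Q_p)$ obtained by normalized induction from the character
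$$\begin{pmatrix}a&*\\0&{}^ta^{-1}\end{pmatrix}\longmapsto\alpha_p^{\nu_p(\det a)}$$
of the Siegel parabolic subgroup. Since $|\alpha_p|=1$, it is unitary for the inner product
$$(v,v')=\int_{S_n(\Q_p)}v(J{\bf n}(x))\,\overline{v'(J{\bf n}(x))}\,dx.$$
Let $v_p$ be the $K_p$-fixed vector with $v_p(1)=1$. The lower half of $J{\bf n}(x)$ is $(1_n\ \,x)$, so in its Iwasawa decomposition we have ${}^ta^{-1}\Z_p^n=\Z_p^n+x\Z_p^n$. Hence $v_p(J{\bf n}(x))=\Phi_p(x)$. The Fourier transform of $\Phi_p(x-y)$ is $\e_p(\tr Ty)B_p(T,\alpha_p)$, and so Parseval's identity gives
$$\frac{(\Pi_p({\bf n}(-y))v_p,v_p)}{(v_p,v_p)}=\int\e_p(\tr Ty)\,d\theta_p(T)\qquad(y\in S_n(\Q_p)).$$

Regard $F$ as an adelic cusp form. The Satake parameters of $v_p$ are $\alpha_pp^{i-(n+1)/2}$ for $1\le i\le n$. By Theorem \ref{ikeda}, the Hecke algebra of $(Sp_n(\Q_p),K_p)$ therefore acts on $v_p$ and on $F$ by the same character. In a unitary representation, the normalized matrix coefficient of a spherical Hecke eigenvector at $g$ is the eigenvalue of the double coset of $g$ divided by its degree. So the normalized matrix coefficient of $F$ on the finite adeles is the product of those of the $v_p$. For $y\in S_n(\Q)$, the right translate of $F$ by the finite part of ${\bf n}(-y)$ corresponds to $F(Z+y)$. It follows that
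\begin{equation}\label{coef}
\langle F(\,\cdot+y),F\rangle=\langle F,F\rangle\prod_p\int\e_p(\tr Ty)\,d\theta_p(T).
\end{equation}

Each $\phi_p$ is a finite linear combination of characters $\e_p(\tr Ty_p)$ with $y_p\in S_n(\Z[1/p])$. Hence
$$F_\phi(Z)=\sum_{T>0}\phi(T)c_F(T)\e(\tr TZ)$$
is the corresponding combination of the translates $F(Z+\sum_py_p)$, and \eqref{coef} yields
$$\langle F_\phi,F\rangle=\langle F,F\rangle\prod_{p\le P}\int\phi_p\,d\theta_p.$$
These translates are cusp forms for some principal congruence subgroup $\varGamma(N)$. Moreover $F_\phi$ is invariant under $\varGamma_\infty$, since its coefficients are $GL_n(\Z)$-invariant. Now apply Lemma \ref{RS} to $F_\phi$ and $F$ with $\varGamma=\varGamma_\infty\varGamma(N)$.
\end{proof}

\section{Reduction to local integrals}

In this section and the next we assume that $n\ge4$. For $0\ne D\in\Z_p$ let $\Lat_{n,p}(D)$ be the compact open set of all $T\in\Lat_{n,p}$ with $D_T\in D\Z_p^{*2}$. For a $GL_n(\Z_p)$-invariant function $\phi_p$ on this set, put
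$$\rho_p(D,\phi_p)=\frac1{\vol(D\Z_p^{*2})}\int_{\Lat_{n,p}(D)}\phi_p(T)\,dT,\qquad\rho_p(D)=\rho_p(D,1).$$
Here $\vol(D\Z_p^{*2})=\frac12(1-p^{-1})|2D|_p$ for every $p$. If $d\in\Fu_p$ then $\rho_p(d)>0$, because $\Lat_{n,p}(d)$ contains the sum of $n/2-1$ hyperbolic planes and a binary form of discriminant $d$. The products of the $\rho_p$ below converge absolutely (cf. Lemma \ref{rho}). Put
$$M_n=2^{-n-1}\prod_{j=2}^n\xi(j).$$

\begin{lem}\label{mass}
Let $D=dm^2$ with $d\in\Fu$ and $m\in\Z_{>0}$.
\begin{enumerate}
\item[(1)] For each $p$ let $\phi_p\ge0$ be a $GL_n(\Z_p)$-invariant function on $\Lat_{n,p}(D)$, equal to $1$ for almost all $p$. Then
$$\sum_{[T],\,D_T=D}\frac{\prod_p\phi_p(T)}{e(T)}\le2M_n|D|^{(n-1)/2}\prod_p\rho_p(D,\phi_p).$$
\item[(2)] If $d\ne1$, then
$$\sum_{[T],\,D_T=D}\frac1{e(T)}=M_n|D|^{(n-1)/2}\prod_p\rho_p(D).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be positive definite with $D_T=D$. Siegel's mass formula \cite{Si} states that the sum of $1/e(T')$ over the classes in the genus of $T$ is
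$$2\prod_{j=2}^n\GR(j)\cdot|D|^{(n+1)/2}\prod_p\delta_p^{-1},$$
where $2p^{an(n-1)/2}\delta_p$ is, for large $a$, the order of the stabilizer of $2T\bmod p^a$ in $GL_n(\Z/p^a\Z)$. Let ${\mathcal O}_p\subset\Lat_{n,p}$ be the $GL_n(\Z_p)$-orbit of $T$, which is open. We count the orbit of $2T$ modulo $p^a$ and use $[S_n(\Z_p):2\Lat_{n,p}]=|2|_p^{-n}$. This gives
$$\vol({\mathcal O}_p)=\frac{\prod_{j=1}^n(1-p^{-j})}{2\,|2|_p^n\,\delta_p},\qquad\text{so}\qquad\rho_p(D,{\bf 1}_{{\mathcal O}_p})=\frac{\prod_{j=2}^n(1-p^{-j})}{|2^{n+1}D|_p\,\delta_p}.$$
The mass of the genus is therefore $2M_n|D|^{(n-1)/2}\prod_p\rho_p(D,{\bf 1}_{{\mathcal O}_p})$. A genus is determined by its family of orbits $({\mathcal O}_p)_p$, and summing over all families proves (1).

Let $\varepsilon_p=\prod_{i<j}(a_i,a_j)_p$ denote the Hasse invariant of a form with diagonalization $(a_1,\dots,a_n)$ over $\Q_p$. A family of orbits ${\mathcal O}_p\subset\Lat_{n,p}(D)$ comes from a positive definite genus if and only if $\prod_p\varepsilon_p({\mathcal O}_p)=1$ (cf. \cite[Chapters 6 and 9]{Ca}). Hence the sum in (2) equals
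$$M_n|D|^{(n-1)/2}\Bigl(\prod_p\rho_p(D)+\prod_p\rho_p(D,\varepsilon_p)\Bigr).$$
Choose a prime $q\mid d$. It ramifies in $\Q(\sqrt D)$, so there is $u\in\Z_q^*$ with $(u,D)_q=-1$. The map $T\mapsto uT$ preserves $\Lat_{n,q}(D)$ and its measure. It multiplies $\varepsilon_q$ by
$$(u,u)_q^{n(n-1)/2}(u,\det T)_q^{n-1}=(u,D)_q=-1.$$
Thus $\rho_q(D,\varepsilon_q)=0$, which proves (2).
\end{proof}

We now choose the weight. For $T\in\Lat_{n,p}$ put
$$\omega_p(T)=\begin{cases}H_p(D_T)/\rho_p(D_T)&\text{if }D_T\in\Fu_p,\\0&\text{otherwise.}\end{cases}$$
This function is $GL_n(\Z_p)$-invariant. It is locally constant, because $\Fu_p$ is a finite union of cosets of $\Z_p^{*2}$. For positive definite $T\in\Lat_n$ put $\omega(T)=\prod_p\omega_p(T)$. To measure what $\omega$ discards, let ${\bf 1}_q$ be the characteristic function of the condition $q\mid{\mathfrak f}_T$, and put
$$\tau_p(d)=\sum_{j\ge1}p^{-2j}\rho_p\bigl(dp^{2j},|\widetilde F_p(\,\cdot\,,\alpha_p)|^2\bigr)\qquad(d\in\Fu_p).$$

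\begin{prop}\label{red}
{\rm (1)} We have $\lim_{s\to+0}sR(s,\omega)=M_nC_h$.

\noindent
{\rm (2)} For every prime $q$ and every $s>0$,
$$R(s,{\bf 1}_q)\le2M_n\sum_{d\in\Fu}A(d)|d|^{-s}\,\tau_q(d)\prod_{p\ne q}\bigl(\rho_p(d)+\tau_p(d)\bigr).$$
\end{prop}

\begin{proof}
If $D_T=dm^2$ with $d\in\Fu$, then by the definition of $F$,
$$|D_T|^{(n-1)/2}\,\frac{|c_F(T)|^2}{|D_T|^{k+s}}=A(d)|d|^{-s}m^{-2-2s}\prod_p|\widetilde F_p(T,\alpha_p)|^2.$$
Only $m=1$ contributes to $R(s,\omega)$, and then every $\widetilde F_p$ is $1$. By Lemma \ref{mass} (2), the series $R(s,\omega)$ agrees with $M_n\sum_dA(d)|d|^{-s}\prod_pH_p(d)$ except possibly in the single term $d=1$. So (1) follows from Proposition \ref{resh}.

For (2), apply Lemma \ref{mass} (1) with $\phi_p=|\widetilde F_p(\,\cdot\,,\alpha_p)|^2$ and use $m^{-2s}\le1$. Since $\rho_p(dm^2,\phi_p)=\rho_p(dp^{2\nu_p(m)},\phi_p)$, the sum over the multiples $m$ of $q$ factors as stated.
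\end{proof}

\section{Integrals associated with local Siegel series}

\subsection{The integral of the weight}

\begin{prop}\label{int}
For every prime $p$,
$$\int\omega_p\,d\theta_p=\frac{|2|_p\prod_{i=1}^{n/2}\zeta_p(n+2i)}{\zeta_p(2)\,L_p(k,f)\prod_{i=1}^{n/2-1}L_p(2i+1,f,\Ad)}.$$
\end{prop}

\begin{proof}
On the support of $\omega_p$ we have $\widetilde F_p=1$. So \eqref{kit} and the definition of $\rho_p$ give
$$\int\omega_p\,d\theta_p=\frac{|\gamma_p(\alpha_p)|^2}{N_p}\,I,\qquad I=\int_{\Fu_p}\frac{H_p(x)\,dx}{|1-\chi_p(x)p^{-1/2}\alpha_p|^2}.$$
By \eqref{norm},
$$\frac{N_p}{|\gamma_p(\alpha_p)|^2}=L_p(k,f)\prod_{i=1}^{n/2}\frac{L_p(2i-1,f,\Ad)}{\zeta_p(n+2i)}.$$
It remains to show that $I=|2|_pL_p(1,f,\Ad)/\zeta_p(2)$.

Put $u=p^{-1}$, $\lambda=\alpha_p+\alpha_p^{-1}$ and $Q(t)=(1-\alpha_p^2t)(1-\alpha_p^{-2}t)=(1+t)^2-\lambda^2t$. Summing geometric series, we have
$$\sum_jU_j^2t^j=\frac{1+t}{(1-t)Q(t)},\qquad\sum_jU_jU_{j-1}t^j=\frac{\lambda t}{(1-t)Q(t)}.$$
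Hence, with $\eta=\chi_p(x)$,
$$(1-u^2)Q(u^2)H_p(x)=(1+u^2)(1+\eta^2u^3)-2\eta\lambda u^{5/2}.$$
For $\eta=0$ the right side is $1+u^2$. For $\eta=\pm1$ it is $2u^2\Delta_\eta+(1-u^2)(1-u^3)$, where $\Delta_\eta=1-\eta\lambda u^{1/2}+u$ is the denominator in $I$. Note that $\Delta_1^{-1}+\Delta_{-1}^{-1}=2(1+u)/Q(u)$. For every $p$, the subsets of $\Fu_p$ on which $\eta=1$ and $\eta=-1$ each have volume $|2|_p(1-u)/2$, and the subset on which $\eta=0$ has volume $|2|_pu(1-u)$. Therefore
\begin{align*}
I&=\frac{|2|_p(1-u)}{(1-u^2)Q(u^2)}\Bigl\{u(1+u^2)+2u^2+\frac{(1+u)(1-u^2)(1-u^3)}{Q(u)}\Bigr\}\\
&=|2|_p\,\frac{1+u}{Q(u)}\cdot\frac{uQ(u)+(1-u)(1-u^3)}{Q(u^2)}.
\end{align*}
The last numerator is $(1+u^2)^2-\lambda^2u^2=Q(u^2)$. Thus $I=|2|_p(1+u)/Q(u)$, as required.
\end{proof}

\subsection{Estimates for the sieve}

Let $p$ be odd. Write $c(T)$ for the corank of $T\bmod p$, and $V_c$ for the volume of $\{T\in\Lat_{n,p}\mid c(T)=c\}$. Over ${\bf F}_p$ the number of non-degenerate symmetric matrices of degree $m$ is $p^{m(m+1)/2}\prod_{i\le m,\ i\text{ odd}}(1-p^{-i})$. For even $m$, the split ones make up the proportion $(1+p^{-m/2})/2$ of these (cf. \cite{Ma}). A form of corank $c$ is given by its radical and a non-degenerate form on the quotient, so
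$$V_c=p^{-c(c+1)/2}\prod_{i=1}^c\frac{1-p^{-(n-c+i)}}{1-p^{-i}}\prod_{i\le n-c,\ i\text{ odd}}(1-p^{-i}).$$
In particular
\begin{equation}\label{vol}
V_0=(1-p^{-1})(1+O(p^{-3})),\qquad V_1=p^{-1}(1+O(p^{-3})),\qquad V_c\ll p^{-c(c+1)/2}.
\end{equation}
In a suitable basis, the lifts of a given matrix of corank $c$ have the form $\left(\begin{smallmatrix}T_1&pT_2\\p\,{}^tT_2&pT_3\end{smallmatrix}\right)$, with $T_1$ unimodular and $T_3\in S_c(\Z_p)$ arbitrary. The determinant is $p^c\det T_1\det(T_3-pT_1^{-1}[T_2])$. Letting $T_3$ vary, we see the following.
\begin{enumerate}
\item[(a)] On the set $c(T)=1$, the value $D_T$ is uniformly distributed in $p\Z_p$.
\item[(b)] On the set $c(T)=2$, the condition $\nu_p(D_T)\ge3$ has relative volume $p^{-1}$.
\end{enumerate}

\begin{lem}\label{rho}
For all primes $p$ and all $d\in\Fu_p$ we have $\rho_p(d)=1+O(p^{-2})$.
\end{lem}

\begin{proof}
We may assume that $p$ is odd. If $d$ is a unit, then $\rho_p(d)=V_0(1+\chi_p(d)p^{-n/2})/(1-p^{-1})$. Otherwise $\rho_p(d)=pV_1$ by (a). Now use \eqref{vol} and $n\ge4$.
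\end{proof}

\begin{lem}\label{tau}
For all primes $p$ and all $d\in\Fu_p$ we have $\tau_p(d)\ll p^{-3/2}$.
\end{lem}

\begin{proof}
Put ${\mathcal A}_j=\{T\in\Lat_{n,p}\mid\nu_p(D_T)\ge j\}$. By \eqref{kit} we have $|\widetilde F_p(T,\alpha_p)|\ll|B_p(T,\alpha_p)|$. Also $p^{2j}\vol(dp^{2j}\Z_p^{*2})\gg p^{-\nu_p(d)}$. Hence
$$\tau_p(d)\ll p^{\nu_p(d)}\int_{{\mathcal A}_{\nu_p(d)+2}}|B_p(T,\alpha_p)|^2\,dT.$$
For $p=2$ this is bounded, by \eqref{norm}. For odd $p$ it suffices to show that
\begin{equation}\label{goal}
\int_{{\mathcal A}_j}|B_p(T,\alpha_p)|^2\,dT\ll p^{1/2-j}\qquad(j=2,3).
\end{equation}
We treat separately the three parts of
$$B_p(\,\cdot\,,\alpha_p)=(1+\beta_1\alpha_p)+\beta_2\alpha_p^2+\sum_{i\ge3}\beta_i\alpha_p^i.$$

The classes $x$ with $\ell(x)=1$ are the matrices $p^{-1}a\,v\,{}^tv$ with $a\in{\bf F}_p^*$ and $0\ne v\in{\bf F}_p^n$, each obtained $p-1$ times. The Gauss sum $\sum_{v\in{\bf F}_p^n}\e_p(aT[v]/p)$ has absolute value $p^{(n+c(T))/2}$. Hence
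\begin{equation}\label{gauss}
|\beta_1(T)|\le2p^{(c(T)-1)/2}.
\end{equation}
By \eqref{vol}, (a) and (b), the parts of ${\mathcal A}_j$ with $c(T)=1$ and $c(T)=2$ have volumes $O(p^{-j})$ and $O(p^{-j-1})$. Therefore
$$\int_{{\mathcal A}_j}|1+\beta_1\alpha_p|^2\,dT\ll p^{-j}+p\cdot p^{-j-1}+\sum_{c=3}^np^{c-1-c(c+1)/2}\ll p^{-j}.$$

Next, \eqref{pars} gives $\|\beta_2\|^2=p^{-2}+O(p^{-3})$, which is enough for $j=2$. For $j=3$ we show that nearly all of this norm is carried by the set
$$\Omega=\{T\mid c(T)=1,\ \nu_p(D_T)=2\},$$
which is disjoint from ${\mathcal A}_3$. By (a) we have $\vol(\Omega)=p^{-2}+O(p^{-3})$. On $\Omega$ we have ${\mathfrak e}_p(T)=1$, so \eqref{kit} takes the form
$$1+\beta_1X+\beta_2X^2+\cdots=\bigl(1+O(p^{-1/2})X+O(p^{-1})X^2+\cdots\bigr)(1+bX+X^2)$$
for some $b=b(T)$. The coefficient of $X$ and \eqref{gauss} show that $b=O(1)$. The coefficient of $X^2$ then shows that $\beta_2=1+O(p^{-1/2})$ on $\Omega$. Hence
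$$\int_{{\mathcal A}_3}|\beta_2|^2\,dT\le\|\beta_2\|^2-\int_\Omega|\beta_2|^2\,dT\ll p^{-5/2}.$$

Finally, the right side of \eqref{zero} is $O(1)$ at $t=p/2$. So by \eqref{pars} the third part has squared norm $\sum_{i\ge3}\|\beta_i\|^2\ll p^{-3}$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{cmp}
If $n\ge4$, then $M_nC_h=C_F\prod_p\int\omega_p\,d\theta_p$.
\end{prop}

\begin{proof}
Put $\omega_{\le P}=\prod_{p\le P}\omega_p$. By Lemma \ref{rho}, the non-zero values of $\omega_p$ are $1+O(p^{-2})$. Moreover $\omega_q(T)=0$ only when $q\mid{\mathfrak f}_T$. Hence
$$|\omega-\omega_{\le P}|\ll P^{-1}+\sum_{q>P}{\bf 1}_q.$$
Let $0<s\le1$. We have $sR(s,1)\ll1$ by Lemma \ref{RS}. By Proposition \ref{red} (2), Lemmas \ref{rho} and \ref{tau}, and Proposition \ref{resh}, we also have $sR(s,{\bf 1}_q)\ll q^{-3/2}$, uniformly in $s$ and $q$. Therefore
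$$|sR(s,\omega)-sR(s,\omega_{\le P})|\ll P^{-1/2}.$$
Letting $s\to+0$, we obtain from Propositions \ref{red} (1) and \ref{resF}
$$M_nC_h=C_F\prod_{p\le P}\int\omega_p\,d\theta_p+O(P^{-1/2}).$$
Now let $P\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose first that $n\ge4$. We insert Proposition \ref{int} and the values of $C_h$ and $C_F$ into Proposition \ref{cmp}. Since
$$M_n/r_n=2^{-n}\prod_{j=1}^n\xi(2j),\qquad2\zeta(2)r_1=\pi,\qquad2\kappa+1=2k-(n-1),$$
the result is
$$\frac{\langle F,F\rangle}{\langle h,h\rangle}=2^{2\kappa+2-nk-n}\,\frac{\pi\prod_{j=1}^n\xi(2j)}{\prod_{i=1}^{n/2}\zeta(n+2i)}\prod_{j=0}^{n-2}\GR(2k-j)\cdot L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad).$$
From $\GR(2s)=2^{s-1}\GC(s)$, $\GC(1)=\pi^{-1}$ and $\GR(s)\GR(s+1)=\GC(s)$ we get
\begin{align*}
\frac{\pi\prod_{j=1}^n\xi(2j)}{\prod_{i=1}^{n/2}\zeta(n+2i)}&=2^{n(n-1)/2}\,\widetilde\xi(n)\prod_{i=1}^{n/2-1}\widetilde\xi(2i)\,\GC(2i+1),\\
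\prod_{j=0}^{n-2}\GR(2k-j)&=2^{k-1}\,\GC(k)\prod_{i=1}^{n/2-1}\GC(2\kappa+2i).
\end{align*}
The factors $\GC$ here are exactly those of $\Lambda(k,f)$ and of the $\widetilde\Lambda(2i+1,f,\Ad)$. The total exponent of $2$ is
$$(2\kappa+2-nk-n)+\frac{n(n-1)}2+(k-1)=-(n-3)\kappa-n+1.$$
This proves the theorem for $n\ge4$.

For $n=2$ the form $F$ is the Saito-Kurokawa lift, and the formula is due to Kohnen and Skoruppa. As normalizations vary in the literature, we derive the constant. Write $Z=\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$ with $\tau=u+\sqrt{-1}\,v$ and $z=x+\sqrt{-1}\,y$, and let $F=\sum_{N\ge1}\varphi_N(\tau,z)\e(N\tau')$. Let $\|\varphi_N\|^2$ be the integral of $|\varphi_N|^2v^{k-3}\exp(-4\pi Ny^2/v)\,du\,dv\,dx\,dy$ over $(SL_2(\Z)\ltimes\Z^2)\backslash({\bf H}_1\times{\bf C})$. Then $\|\varphi_1\|^2=2^{2k-3}\langle h,h\rangle$ (cf. \cite[\S5]{E-Z}), and \cite[Theorem 2]{K-S} gives
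\begin{equation}\label{KS}
\zeta(2s-2k+4)\sum_{N\ge1}\|\varphi_N\|^2N^{-s}=\|\varphi_1\|^2\zeta(s-k+1)\zeta(s-k+2)L(s,f).
\end{equation}
Let $E(Z,s)$ be the Eisenstein series formed from $(v^{-1}\det Y)^s$ and the Klingen parabolic subgroup. Then $2\zeta(2s)E(Z,s)$ is the Epstein zeta function of a quaternary form of determinant $1$, and so has residue $\pi^2$ at $s=2$. Unfolding gives
$$\int_{\varGamma^{(2)}\backslash{\bf H}_2}|F|^2(\det Y)^kE(Z,s-k+2)\,d^*Z=(4\pi)^{-s}\Gamma(s)\sum_{N\ge1}\|\varphi_N\|^2N^{-s}.$$
Taking residues at $s=k$ in \eqref{KS}, we find
$$\frac{\pi^2(4\pi)^k}{2\Gamma(k)}\langle F,F\rangle=2^{2k-3}\zeta(2)L(k,f)\langle h,h\rangle.$$
Since $\widetilde\xi(2)=1/12$, this says that $\langle F,F\rangle/\langle h,h\rangle=2^{k-2}\Lambda(k,f)\widetilde\xi(2)$, which is the assertion for $n=2$.
\end{proof}

\begin{xrem}
The sieve excludes $n=2$ because in that case $\rho_p(d)=1+\chi_p(d)p^{-1}$ for $p\nmid2d$, so that the product defining $\omega$ does not converge absolutely.
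\end{xrem}

\end{document}
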